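# Dynamic Rank and Select with Sublinear Redundancy in Optimal Worst-Case Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic dynamic fully indexable dictionary for $n$ keys from a universe of size $u$ on the $w$-bit word RAM. Every operation takes the optimal $O(1+\log_w n)$ time in the worst case. For any constant $c$, the space is
$$\lg\binom un+O\Big(w+nw\big/2^{c\sqrt{\log_w n}}\Big)\text{ bits}.$$
For $n\ge 2^{\lg^3 w}$ this gives redundancy $O(n/2^{\sqrt{\log_w n}})$. For sparse sets, the best previous deterministic redundancy was $O(n)$. The best previous randomized structure had amortized updates and a cube root in place of the square root.

## 1. Introduction

Write $[u]=\{0,\dots,u-1\}$ and $\lg=\log_2$. A *dynamic fully indexable dictionary* (FID) stores a set $S\subseteq[u]$ under insertions and deletions. It answers rank and select queries on $S$ ($\mathrm{rank}_1,\mathrm{select}_1$) and on $[u]\setminus S$ ($\mathrm{rank}_0,\mathrm{select}_0$). Let $n=|S|$ be the current size. The *redundancy* is the space in bits minus $\lg\binom un$. Regardless of space, some operation needs $\Omega(\log_w n)$ time [FS89, PT14].

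### Previous results

| Reference | Time | Guarantee | Redundancy |
|---|---|---|---|
| Pătraşcu, Thorup [PT14] | $O(1+\log_w n)$ | deterministic, worst case | $O(nw)$ |
| Kuszmaul, Liang, Zhou [KLZ26] | $O(1+\log_w n)$ | randomized, amortized | $O(nw/2^{(\log_w n)^{1/3}})+\operatorname{polylog}u$ |
| Domingues [Dom26a] | $O(1/\epsilon+\log_w n)$ | deterministic, worst case | $O(nw^\epsilon/\epsilon)$ |
| Domingues [Dom26b] | $O(k+\log_w n)$ | deterministic, worst case | $O(n\log^{(k)}w)$ for $k\le\log^*w$ |
| **This paper** | $O(1+\log_w n)$ | deterministic, worst case | $O(w+nw/2^{c\sqrt{\log_w n}})$ |

Here $\log^{(k)}$ is the $k$-fold iterated logarithm. The first two rows do not treat $\mathrm{select}_0$, and [KLZ26] assumes $w=\Theta(\log u)$.

Li, Liang, Yu and Zhou [LLYZ23a] obtain redundancy $O(u/2^{\log^{0.199}u})$ with time $O(\log u/\log\log u)$. That bound is $o(n)$ only for nearly dense sets. As noted in [Dom26b], both the encoding and the worst-case reduction used there lose $\Omega(n)$ bits.

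### New results

We use the model of [Dom26a], recalled in Section 2. Fix any positive integer constant $c$, and read $\log_w 0$ as $0$.

**Theorem 1.** *There is a deterministic dynamic FID in which every operation takes $O(1+\log_w n)$ worst-case time and whose redundancy is at all times*
$$O\Big(w+nw\big/2^{c\sqrt{\log_w n}}\Big).$$

Theorem 1 is the case $t=1$ of the following trade-off, because $n^{-\gamma}=O(2^{-c\sqrt{\lg n}})$.

**Theorem 2.** *There is an absolute constant $\gamma>0$ such that, for every integer $1\le t\le w$, there is a deterministic dynamic FID with worst-case time $O(t+\log_w n)$ and redundancy*
$$O\Big(w+nw\big/2^{c\sqrt{t+\log_w n}}+n^{1-\gamma}w\Big).$$

A single structure can also keep the bound of [Dom26b] for small sets.

**Corollary 3.** *For every constant $k$ there is a deterministic dynamic FID with worst-case time $O(1+\log_w n)$ whose redundancy is $O(w+n\log^{(k)}w)$ for all $n$, and is $O(n/2^{\sqrt{\log_w n}})$ whenever $n\ge2^{\lg^3w}$.*

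For example, let $w=\Theta(\log n)$. In optimal time we obtain redundancy $O(n/2^{\sqrt{\log n/\log\log n}})$. The previous bounds were $O(n)$ deterministically and $n/2^{(\log n)^{1/3-o(1)}}$ with randomization and amortization.

We do not claim that our redundancy is optimal. For $u=n^{1+\Theta(1)}$ and $w=\Theta(\log n)$, the known lower bound at this running time is $n/2^{O(\log n/\log\log n)}$ [LLYZ23b, Theorem 6.1]; see also [DA26].

### Ideas

The proof has three main ingredients.

1. **Collisions pay for a search tree (Section 4).** In a block of at most $N$ keys, consider the top $\Theta(\log N)$ bits of each key. Keys that share these bits are compressible enough to pay for an ordinary balanced tree. The other keys fit in a fixed trie of depth $O(\log N)$. This replaces the randomized treap of [KLZ26]. Repeated prefixes are also used to pay for an index in [Dom26b].

2. **Translating all addresses at once (Section 3).** Following [LLYZ23a], we store the trie using Pătraşcu's spillover encoding [Pat08] and nested *adapters*, which merge two resizable arrays without waste. An update moves $O(\log^2N)$ cells, and each address passes through $O(\log N)$ adapters, so a direct implementation takes cubic time. We give an adapter computed by a linear-size circuit and evaluate it on all addresses together by bit-slicing [Bih97]. The time becomes quadratic.

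3. **A worst-case reduction to blocks that loses $o(n)$ bits (Sections 5 and 6).** We split only one block at a time, always a largest one, as in [LO88]. Some blocks may become huge, and we leave them essentially uncompressed. A quadratic potential shows that they hold few keys in total.

## 2. Model and tools

We use the word RAM with $w\ge\lg u$ and constant-time addition, subtraction, shifts, Boolean operations and multiplication. Arithmetic on $O(w)$-bit integers, division by $w$, and finding the most significant bit take constant time. We assume that $w$ exceeds a suitable constant.

Space is the length of the memory prefix in use, which is the model $\mathcal M_B$ of [RR03]. As in [Dom26a], $\operatorname{polylog}w$ precomputed words depending only on $w$ are free. All other tables are built by our structure within its time bounds and are counted in its space, as is its working memory.

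We use two known structures. Both are deterministic with worst-case time bounds.

**Fact A** ([Dom26a, Theorem 1] with $\epsilon=1/2$, building on [PT14]). *There is a dynamic FID for $m$ keys of $O(w)$ bits that occupies a prefix of $O(m+1)$ words and takes $O(1+\log_w m)$ time per operation.*

**Fact B** ([BCG+18, Theorem 2]). *A sequence of at most $s$ nonnegative $O(w)$-bit integers can be stored in $O(s)$ words so that each of the following takes $O(1+\log_w s)$ time: computing a prefix sum, finding the first prefix sum that reaches a given value, changing an entry by $\pm1$, and dividing an entry into two adjacent entries with the same total.*

A *tape* is an array of words that can be read, written, and lengthened or shortened by one word at its end. A new word has arbitrary contents. An array of equal-length cells of $O(w)$ bits is packed into a tape with less than one word of waste. We give an instance of Fact A a tape of $C(m+1)$ words, for a suitable constant $C$. Until Section 5, tape operations are constant-time primitives.

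**Joining two FIDs.** Suppose $S=S_1\cup S_2$, the keys of $S_1$ are below $z$, and those of $S_2$ are at least $z$. Suppose each part is stored in a FID over the whole universe. Then every query on $S$ reduces to $O(1)$ queries on the parts. This is immediate for rank and $\mathrm{select}_1$. For zeros,
$$\mathrm{select}_0(S,r)=\begin{cases}\mathrm{select}_0(S_1,r)&\text{if }r\le z-|S_1|,\\ \mathrm{select}_0(S_2,r+|S_1|)&\text{otherwise.}\end{cases}$$

## 3. Storing a tree of arrays without waste

### 3.1 An adapter with a linear-size circuit

For a finite interval $I$ of integers and $e\in\{0,1\}$, let $I_e=\{y:2y+e\in I\}$. These are intervals whose sizes differ by at most one. Define $\pi_I:I\to[\,|I|\,]$ to be $0$ if $|I|=1$. For $|I|\ge2$, define
$$\pi_I(2y+e)=\min\{\,2\pi_{I_e}(y)+e,\ |I|-1\,\}.\tag{1}$$
Equation (1) also holds when $|I|=1$. For empty $I$ the map is empty.

Maps with property (a) below, and with (b) up to a constant factor, were first constructed in [LLYZ23a]. Our even–odd recursion follows the pattern of merging and counting networks [Bat68, AHS94]. Its purpose is property (c).

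**Lemma 4.** *Let $|I|\le2^d$.*

*(a) $\pi_I$ is a bijection.*

*(b) If $I'=I\cup\{x\}$ is an interval of size at most $2^d$, then $\pi_I$ and $\pi_{I'}$ differ on at most $d$ elements of $I$.*

*(c) An explicit Boolean circuit of size $O(d)$ computes $\pi_I(x)$ from $x$, $\min I$ and $\max I$, each given modulo $2^d$.*

*Proof.* (a) Use induction on $|I|$. If $|I_0|\ge|I_1|$, the values $2\pi_{I_e}(y)+e$ are exactly $0,\dots,|I|-1$. Otherwise they are $0,\dots,|I|-2$ and $|I|$, and the minimum replaces $|I|$ by $|I|-1$. In particular, the minimum alters at most one value.

(b) Use induction on $d$. The claim is trivial if $I$ is empty or $I=I'$, which covers $d=0$. For one parity $e$ we have $I_e=I'_e$. For the other, $I'_e$ has one extra element and size at most $2^{d-1}$. So $\pi_{I_e}(y)=\pi_{I'_e}(y)$ for all but at most $d-1$ elements $2y+e\in I$. Among the remaining elements, the two maps can differ only where the minimum alters the value for $I$. There is at most one such element.

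(c) Let $p=x-\min I$ and $q=\max I-x$. Both lie in $[2^d]$ and are computed by $O(d)$ gates. Let $x_k,p_k,q_k$ denote bit $k$ of these numbers, using two's complement for $x$.

Put $I^0=I$ and $I^{k+1}=(I^k)_{x_k}$. The interval $I^k$ contains $\lfloor x/2^k\rfloor$, with $\lfloor p/2^k\rfloor$ elements below it and $\lfloor q/2^k\rfloor$ above it. Let $s_k=|I^k|-1$ and $y_k=\pi_{I^k}(\lfloor x/2^k\rfloor)$. Then $y_d=s_d=0$, and
$$s_k=2s_{k+1}+p_k+q_k,\qquad y_k=\min\{2y_{k+1}+x_k,\ s_k\}.$$
Let $\varphi_k$ be the truth value of $y_k=s_k$, so $\varphi_d$ is true.

- If $\varphi_{k+1}$ is false, then $y_k=2y_{k+1}+x_k<s_k$, so $\varphi_k$ is false.
- If $\varphi_{k+1}$ is true, then $y_k=2y_{k+1}+\min\{x_k,p_k+q_k\}$, and $\varphi_k$ holds exactly when $x_k\ge p_k+q_k$.

In both cases $y_k$ is $y_{k+1}$ with one bit appended. That bit and $\varphi_k$ are fixed functions of $\varphi_{k+1},x_k,p_k,q_k$. Hence $O(d)$ gates compute $y_0=\pi_I(x)$. ∎

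### 3.2 Nested layouts

Fix $D\ge1$ with $D^2=O(w)$, and consider the complete binary tree of height $D$. The children of $v$ are $v0$ and $v1$. A *size assignment* gives each node an integer $0\le L_v\le2^D$, with $L_v\ge L_{v0}+L_{v1}$ at internal nodes. An internal node *owns* $L_v-L_{v0}-L_{v1}$ cells, and a leaf owns $L_v$ cells. All cells have the same length of $O(w)$ bits.

Each cell owned in the subtree of $v$ has a distinct *position at $v$* in $[L_v]$. The cells owned by $v$ take the last positions. For the others, let
$$I(v)=\{-L_{v0},\dots,L_{v1}-1\}.$$
A cell with position $i$ at $v0$ is *represented* by $-1-i\in I(v)$. A cell with position $i$ at $v1$ is represented by $i\in I(v)$. A cell represented by $z$ has position $\pi_{I(v)}(z)$ at $v$.

The position at the root is the cell's *address*. Thus all cells fill one array with no gaps. The sizes are not stored here; the caller supplies them.

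We tabulate all the maps $\pi_{I(v)}$ that can occur. For each pair of them, we also tabulate the list of common arguments on which they differ. This takes $2^{O(D)}$ time and space.

**Lemma 5.**

*(a) Given the sizes of the nodes from the root to $v$ and of their children, a cell owned by $v$ can be accessed in $O(D)$ time.*

*(b) Let $L,L'$ be size assignments that agree outside a root-to-leaf path $v_0,\dots,v_D$ and differ by at most one at each node on it. Given their values on the path nodes and their children, we can change the array from layout $L$ to layout $L'$ in $O(D^2)$ time. The contents of all cells owned by nodes outside the path are preserved.*

*Proof.* Part (a) takes one table lookup per ancestor. We prove (b).

*The moves.* For $j<D$, the old and new intervals $I(v_j)$ and $I'(v_j)$ are equal or differ in one end element. Let $\Delta_j$ be the set of their common elements on which the two maps differ. By Lemma 4(b), $|\Delta_j|\le D$.

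Let $A_j$ and $A'_j$ map positions at $v_j$ to addresses under $L$ and $L'$. For each $z\in\Delta_j$, define a *level-$j$ move* with
$$\text{source }A_j(\pi_{I(v_j)}(z))\quad\text{and destination }A'_j(\pi_{I'(v_j)}(z)).$$
First read all sources into working memory. Then resize the array and write the values to their destinations, in the order $j=0,1,\dots,D-1$.

*Correctness.* Let $\xi$ be a cell owned outside the path, and let $v_k$ be the deepest path node above its owner. For $j\le k$, let $z_j$ and $z'_j$ represent $\xi$ at $v_j$ under $L$ and $L'$. Three facts follow from the definitions.

- We have $z_k=z'_k$, since the subtree that hangs off $v_k$ is unchanged.
- If $z_j=z'_j\notin\Delta_j$, then $\xi$ keeps its position at $v_j$. If also $j>0$, then $z_{j-1}=z'_{j-1}$.
- The level-$j$ move for $z$ writes to the new address of $\xi$ exactly when $j\le k$ and $z=z'_j$, since the new layout is injective.

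If no $z'_j$ lies in $\Delta_j$, then $\xi$ keeps its address and that address is never written. Otherwise take the largest $j$ with $z'_j\in\Delta_j$. The first two facts give $z_j=z'_j$, so the source of this move is the old address of $\xi$. By the third fact, it is the last move that writes to the new address of $\xi$.

*Computing the addresses.* We compute all sources in $O(D^2)$ time; destinations are handled in the same way. For $j,i\in[D]$, let *slot* $(j,i)$ hold the $i$-th position at $v_j$ that must be translated, as a $D$-bit number. Unused slots hold zero. Form the $D^2$-bit integers
$$R_j=\sum_{i<D}\mathrm{slot}(j,i)\,2^{iD},\qquad \mu=\sum_{i<D}2^{iD},\qquad Q_k=\sum_{j<D}\big((R_j\gg k)\wedge\mu\big)\ll j .$$
Each fits in $O(1)$ words, so forming all $R_j$ and $Q_k$, for $j,k\in[D]$, takes $O(D^2)$ time. Bit $iD+j$ of $Q_k$ is bit $k$ of slot $(j,i)$. Therefore one bitwise operation on such integers evaluates one Boolean gate in all slots.

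For $j=D-1,\dots,1$, apply the map from positions at $v_j$ to positions at $v_{j-1}$ to all slots $(j',i)$ with $j'\ge j$. Modulo $2^D$, the representative of a position is the position itself or its bitwise complement. So the map is computed by the circuit of Lemma 4(c). The endpoints of the interval are the same in all slots, and their bits are supplied as all-zero or all-one integers. The mask $\mu(2^D-2^j)$ selects the slots that receive the result.

Each value of $j$ costs $O(D)$ time. At the end, every used slot holds an address. The formula for $Q_k$, with the roles of $Q$ and $R$ exchanged, recovers the slots in $O(D^2)$ time. ∎

## 4. Blocks

### 4.1 Small universes

Identify the leaves of the tree with $[2^D]$. For a set $H$ of leaves with attached values, a *descent* follows an adaptively chosen root-to-leaf path. At each internal node it learns the number of elements of $H$ below each child. At the leaf it learns the attached value, if there is one.

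**Lemma 6.** *Let $M\le2^D$ and $0\le\ell\le w$. A set $H\subseteq[M]$ with an $\ell$-bit value for each element can be stored in $O(1)$ tapes of total length*
$$\lg\binom M{|H|}+\ell|H|+O(w)\text{ bits}.$$
*Insertions, deletions and descents take $O(D^2)$ time, and an update changes the tape lengths by $O(1)$ words. The structure uses tables that depend only on $D$ and are built in $2^{O(D)}$ time and space.*

*Proof.* We use a version of the spillover encoding [Pat08, LLYZ23a]. Let $\beta=2^{2D+2}$.

A node has *type* $(j,V,m)$ if it has height $j$, has $V$ leaves in $[M]$, and has $m$ leaves in $H$. The type of an internal node and its *split* $i$, the number of elements of $H$ below its left child, determine the types of both children.

*Parameters.* For each type we define integers $L$, $K$ and $W$. Given its type, a subtree will be encoded by $L$ cells with values in $[\beta]$ and a *spill* in $[K]$. At height $0$, put $L=0$ and $K=W=1$.

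At larger heights, for each feasible split $i$, let $\kappa_i$ be the product of the children's values of $K$. Let $\lambda_i$ be the sum of their values of $L$. Put
$$W=\sum_i\kappa_i\beta^{\lambda_i},\qquad L=\max\{0,\lfloor\log_\beta W\rfloor-1\},\qquad K=\sum_i\big\lceil\kappa_i/\beta^{L-\lambda_i}\big\rceil .$$
There are at most $2^D+1$ splits, so
$$W/\beta^L\le K\le W/\beta^L+2^D+1\le2\beta^2.\tag{2}$$
If $L>0$, then $K\ge W/\beta^L\ge\beta$.

We claim that $\lambda_i\le L$ for every split. If $\lambda_i>0$, some child has positive $L$, so $\kappa_i\ge\beta$. Then $W\ge\beta^{\lambda_i+1}$, which proves the claim.

Let $\eta=(2^D+1)/\beta\le2^{-D-1}$. If $L=0$, then all $\lambda_i=0$ and $K=W$. If $L>0$, then (2) gives $K\beta^L\le(1+\eta)W$. Induction on $j$ and Vandermonde's identity now give
$$\binom Vm\le W\le K\beta^L\le(1+\eta)^{2^j-1}\binom Vm\le2\binom Vm.\tag{3}$$

In particular $L\le2^D$, so the values $L$ form a size assignment. When $m$ changes by one, $\binom Vm$ changes by a factor of at most $2^D$. By (3), $W$ changes by a factor of at most $2^{D+1}\le\beta$. Hence $L$ changes by at most one.

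*Encoding.* A leaf has spill $0$. An internal node with split $i$ owns $g=L-\lambda_i$ cells. It combines its children's spills into one number $\sigma\in[\kappa_i]$. By (2), $\sigma<4\beta^4\le\beta^5$.

The node stores the lowest $\min\{g,5\}$ base-$\beta$ digits of $\sigma$ in its first cells. Any further cells are padding with arbitrary contents. Its spill is
$$\sum_{i'<i}\big\lceil\kappa_{i'}/\beta^{L-\lambda_{i'}}\big\rceil+\lfloor\sigma/\beta^g\rfloor .$$
Different splits use disjoint ranges of $[K]$, so the type and spill determine $i$. Together with at most five cells, they also determine the children's spills.

Encoding and decoding a node are functions of $O(D)$ bits, and we tabulate them. Building the tables needs arithmetic only on integers of $O(2^D)$ bits, so it takes $2^{O(D)}$ time.

We keep the root's type and spill in $O(1)$ words, and lay out the cells as in Section 3.2. By (3), the cells take at most $\lg\binom M{|H|}+1$ bits.

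*Operations.* A descent decodes $D$ nodes and reads at most five cells for each. By Lemma 5(a), it takes $O(D^2)$ time.

An update first descends to its leaf and records the types and spills of the siblings along the path. It then computes the new types on the path and applies Lemma 5(b). Finally, it re-encodes the path from the bottom up, writing at most five cells per node. All other nodes keep their encodings. The total time is $O(D^2)$.

*Values.* Use a second array, with $\ell$-bit cells, in which the size of a node is its number of elements of $H$. Each leaf in $H$ owns one cell, which holds its value, and no other node owns any. A descent supplies the sizes, so Lemma 5 applies again. In an update, each of the two arrays changes length by at most one cell. ∎

### 4.2 Arbitrary universes

The next lemma plays the role of the compressed treap of [KLZ26], which has the same redundancy and takes expected time cubic in the logarithm of its size.

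**Lemma 7.** *Let $N\ge2$ be a power of two with $\lg^2N=O(w)$, and let $1\le V\le2^w$. There is a deterministic FID for $m\le N$ keys from $[V]$ with worst-case time $O(\lg^2N)$. It uses $O(1)$ tapes of total length $\lg\binom Vm+O(w)$ bits, and their lengths change by $O(1)$ words per update.*

*Its tables depend only on $N$ and are built in $N^{O(1)}$ time and space. Given the tables, an empty instance is created in $O(1)$ time.*

*Proof.* Put $D=(4a+6)\lg N$, where the integer constant $a$ is fixed below. Let $\ell\ge0$ be the least integer with $V\le2^{D+\ell}$, and let $M=\lceil V/2^\ell\rceil\le2^D$.

A key $x$ has *bucket* $\lfloor x/2^\ell\rfloor\in[M]$ and *offset* $x\bmod2^\ell$. A bucket is *crowded* if it contains at least two keys.

*Representation.* The buckets with exactly one key form the set $H$ of Lemma 6, with the offsets as values.

The crowded buckets are stored in an outer AVL tree. Each of its records holds a $D$-bit bucket number and points to an inner AVL tree on the offsets in that bucket. Every record has parent and child pointers, balance information, and the number of keys in its subtree. The parent of an inner root is its bucket's record.

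Outer and inner records are kept in two packed arrays without gaps. When a record is deleted, the last record of its array takes its place, and the $O(1)$ pointers to the moved record are corrected. Each array has at most $N$ records. So, apart from its bucket number or offset, a record needs at most $a\lg N$ bits, for an absolute constant $a$.

*Space.* If $\ell=0$, then $M=V$, no bucket is crowded, and Lemma 6 gives the bound. Suppose $\ell>0$, so that $M>2^{D-1}$.

Let $k$ keys lie in crowded buckets. There are at most $k/2$ such buckets, so the AVL trees take at most
$$k(\ell+D/2+2a\lg N)=k(\ell+D-3\lg N)\text{ bits}.$$
For $0\le i<N$,
$$\binom M{i+1}\Big/\binom Mi\ \ge\ \frac{M-N}{N}\ \ge\ \frac{2^{D-2}}N\ \ge\ \frac{2^D}{N^3}.$$
Up to $O(w)$ bits, the total space is therefore at most
$$\lg\binom M{m-k}+\ell m+k(D-3\lg N)\ \le\ \lg\binom Mm+\ell m.$$

At least $M-1$ buckets have the full width $2^\ell$. Counting the sets that use $m$ distinct buckets among these gives
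$$\binom Vm\ge\binom{M-1}m2^{\ell m}=\frac{M-m}{M}\binom Mm2^{\ell m}\ge\frac12\binom Mm2^{\ell m}.$$
This proves the space bound.

*Operations.* An update changes one bucket. Even when that bucket passes between one and two keys, it needs only $O(1)$ operations of Lemma 6 and $O(1)$ AVL operations.

A query performs a descent. The outer tree counts the keys of crowded buckets below any trie node in $O(\lg N)$ time. Adding the count from the descent gives the number of keys below each child, and hence also the number of non-keys. Thus, in $O(D^2)$ time, any rank or select query reduces to the same kind of query within one bucket.

That query is trivial if the bucket has at most one key. Otherwise it takes one search in the inner tree. For $\mathrm{select}_0$, the search uses the fact that an offset $y$ with $i$ smaller offsets has $y-i$ zeros before it. ∎

We also need to handle more than $N$ keys. A *block* with $m$ keys stores its $\min\{m,N\}$ smallest keys by Lemma 7 and the others by Fact A. The two parts are joined as in Section 2, and an update moves at most one key between them. A block takes $O(\lg^2N+\log_wm)$ time per operation, and its space in bits is
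$$\lg\binom Vm+O(w)\ \text{ if }m\le N,\qquad O(mw)\ \text{ if }m>N.\tag{4}$$

## 5. A FID with a bounded lifetime

### 5.1 Paging

Paging resizable arrays is a standard technique [BCD+99, RR03]. We need the following worst-case form.

**Lemma 8.** *Suppose at most $\Lambda$ tapes are ever created, and their maximum lengths sum to at most $Z$ words. Let $P$ be a power of two. The tapes can be stored in a fixed directory of $O(\Lambda+Z/P)$ words and a contiguous pool of at most $y+(\Lambda+3)P$ words, where $y$ is their current total length. Creating an empty tape and each tape operation take $O(1)$ worst-case time.*

*Proof.* Cut the tapes into *pages* and the pool into *frames*, each of $P$ words. The directory holds a page table for each tape, the owner of each frame, and a doubly linked list of free frames. Page tables never shrink. They grow by doubling into fresh directory space, with the copying done incrementally. Their total size is $O(\Lambda+Z/P)$.

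A new page takes a free frame if there is one, and otherwise a frame is appended to the pool. The frame of a released page joins the free list.

To shrink the pool, group the shortening operations into consecutive periods of $P$ operations. If the free list is nonempty at the start of a period, remove a frame $f$ from it and let $g$ be the last frame of the pool. During the period, copy $g$ to $f$ at one word per shortening, and repeat in $f$ every write to $g$.

At the end of the period, if $f\ne g$, then $f$ takes the current place of $g$ in a page table or in the free list. Then $g$ is dropped from the pool if it is still last, and joins the free list otherwise.

Consider the latest moment when the free list was empty, and let $y_0$ be the total length then. The pool had at most $y_0/P+\Lambda+1$ frames, and none has been appended since. Suppose $k$ shortenings have occurred since that moment. Then $y\ge y_0-k$, and at least $k/P-2$ complete periods have each dropped a frame. So at most $y/P+\Lambda+3$ frames remain. ∎

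### 5.2 Splitting one block at a time

**Proposition 9.** *There is an absolute constant $0<\gamma\le1/4$ with the following property. Let $\nu,h$ be integers with $3\le h\le\gamma\lg\nu$, $h^2=O(w)$ and $\lg\nu=O(w)$. There is a deterministic FID over $[u]$, stored on one tape, such that:*

1. *It is initialized to the empty set in $O(\nu)$ time and $O(\nu/2^h)$ words.*
2. *It then supports $\nu$ updates and any number of queries, each in $O(h^2+\log_w\nu)$ worst-case time. An update changes the tape length by $O(1)$ words.*
3. *Whenever its $m$ keys lie in an interval $J\subseteq[u]$, the tape has at most $\lg\binom{|J|}m+O(\nu w/2^h)$ bits.*

*Proof.* Let $B=2^h$ and $N=B^3$. Choose $\gamma$ small enough that the tables of Lemma 7 take $O(\nu/B)$ time and words.

*Partition.* We partition $[u]$ into intervals $J_1,J_2,\dots$, starting with a single interval. The $m_i$ keys in $J_i$ are stored in a block with universe size $|J_i|$, relative to the left endpoint of $J_i$. An index holds:

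- the pairs (left endpoint of $J_i$, identifier of its block), by Fact A;
- the pairs ($m_i$, identifier of its block), by Fact A;
- the sequences $(m_i)$ and $(|J_i|-m_i)$, by Fact B.

With $O(1)$ index operations, each query or update reduces to one block. Rank queries and updates locate the block by its endpoint. The two select queries search the two sequences. The second set of pairs gives a block with the most keys.

*Rounds.* Divide the updates into rounds. At the start of a round, let $s$ be the largest number of keys in a block. If $s<B^2$, the round consists of one update. Otherwise it consists of $r=\lfloor s/16\rfloor\ge s/32$ updates, during which we split one such block as follows.

Cut its interval so that the two sides initially contain $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$ keys, and create an empty block for each side. Move a cursor through the old block, copying its keys in increasing order into the new blocks. The old block continues to serve all operations. Updates behind the cursor are also applied to the new blocks.

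When no key remains ahead of the cursor, replace the old block by the new ones with $O(1)$ index operations. Then shorten the old block's tapes to zero, one word at a time.

At most $s+r$ keys are copied, and the old block has $O(s)$ words. So the split takes $O(s)$ steps, each of time $O(h^2+\log_w\nu)$. A constant number of steps per update completes it within the round. Since a splitting round has at least $B^2/32$ updates, only $O(\nu/B^2)$ blocks are ever created.

*Few keys lie in large blocks.* Let $\Phi=\sum_im_i^2$. A round without a split raises $\Phi$ by at most $2s+1\le2B^2$.

In a splitting round, refining the partition at the start would lower $\Phi$ by $2\lfloor s/2\rfloor\lceil s/2\rceil\ge s^2/4$. For either partition, the $r$ updates raise the sum of squares by at most $2(s+r)r\le3s^2/16$. So the round as a whole does not increase $\Phi$. Within the round $\Phi$ at most doubles, since it starts at $s^2$ or more. Hence at all times
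$$\sum_im_i^2\le4\nu B^2.$$
Since $B^4\le\nu$ and $N=B^3$, it follows that
$$\max_im_i\le2B\sqrt\nu\le\frac{2\nu}B,\qquad\sum_{i:\,m_i>N}m_i\le\frac{4\nu B^2}{N}=\frac{4\nu}B.\tag{5}$$

*Space of the blocks.* Suppose all keys lie in $J$. The following blocks take $O(\nu w/B)$ bits in total, by (4) and (5):

- the blocks with more than $N$ keys;
- the at most two blocks whose intervals meet both $J$ and its complement;
- the at most two blocks being built or discarded;
- the blocks disjoint from $J$, which are empty.

The other blocks have disjoint intervals inside $J$, and each takes $\lg\binom{|J_i|}{m_i}+O(w)$ bits. The product of their binomial coefficients is at most
$$\prod_{\text{all }i}\binom{|J_i\cap J|}{m_i}\le\binom{|J|}m.$$
So all blocks together take at most $\lg\binom{|J|}m+O(\nu w/B)$ bits.

*One tape.* Each update changes the lengths of the block tapes by $O(1)$ words in total. We can therefore apply Lemma 8 with $\Lambda=O(\nu/B^2)$, $Z=O(\nu)$ and $P=B$.

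The directory, index, tables and working memory fit in a fixed prefix of $O(\nu/B)$ words. After it we reserve exactly $y+(\Lambda+3)B=y+O(\nu/B)$ words for the pool, where $y$ is the total length of the block tapes. This length changes by $O(1)$ words per update. ∎

## 6. Proofs of the main results

We remove the lifetime bound by global rebuilding [Ove83]. Keys move to the new structure in sorted order. Part 3 of Proposition 9 then charges each of the two structures only for its own part of the universe.

### 6.1 Proof of Theorem 2

Let $n_0$ be a sufficiently large constant, and let $\mathcal F$ denote the structure of Fact A. We start with an empty instance of $\mathcal F$.

**Epochs.** An *epoch* begins whenever none is running and $n\ge n_0/4$. If it begins with $\bar n$ keys, it lasts $\lfloor\bar n/8\rfloor$ updates and replaces the current structure by a new one.

If $\bar n<n_0/2$, the new structure is an instance of $\mathcal F$. Otherwise it is the structure of Proposition 9 with
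$$\nu=4\bar n,\qquad h=\min\Big\{3+\big\lceil c\sqrt{t+\log_w\nu}\,\big\rceil,\ \lfloor\gamma\lg\nu\rfloor\Big\}.$$
It suffices to use an integer overestimate of $t+\log_w\nu$ that is within a constant factor. The hypotheses of the proposition hold because $n_0$ is large, $t\le w$ and $\bar n\le2^w$.

An epoch has five stages.

1. Prepare the memory to hold two tapes, as described below.
2. Initialize the new structure on the second tape.
3. Move the keys. A frontier $z$, initially $0$, separates the new structure's keys in $[0,z)$ from the old structure's keys in $[z,u)$. Each step moves the smallest old key to the new structure and sets $z$ just beyond it. When the old structure is empty, set $z=u$.
4. Shorten the old tape to zero.
5. Restore the memory to a single contiguous tape.

Updates go to the structure on their side of $z$. Queries use the joining rule of Section 2.

The stages take $O(\bar n)$ steps in total, each consisting of $O(1)$ FID operations or machine instructions. A constant number of steps per update completes them within the epoch.

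During an epoch that starts with $\bar n$ keys, at most $9\bar n/8$ keys are moved. So each of the two structures receives at most $5\bar n/4$ updates. An epoch that builds an instance of Proposition 9 is followed at once by another epoch, which discards that instance. The instance thus receives at most $\frac54(1+\frac98)\bar n<\nu$ updates.

Throughout the life of such an instance, $n\le\nu=O(n)$. Hence every operation takes $O(t+\log_wn)$ worst-case time, and
$$\nu w/2^h=O(\mathcal R),\qquad\text{where}\quad\mathcal R=nw\big/2^{c\sqrt{t+\log_wn}}+n^{1-\gamma}w.$$

**Length of the tapes.** If $n<n_0$, everything takes $O(w)$ bits. If $n\ge n_0$, the current and previous epochs both began with at least $(8/9)^2n_0>n_0/2$ keys. So both structures come from Proposition 9. If they hold $n_1$ and $n_2$ keys, their tapes have total length at most
$$\lg\binom z{n_1}+\lg\binom{u-z}{n_2}+O(\mathcal R)\le\lg\binom un+O(\mathcal R)\text{ bits}.$$

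It remains to store the two tapes with $O(n^{2/3})$ extra words. This is $O(\mathcal R)$ bits because $\gamma\le1/4$.

**Two tapes in one memory.** After $O(1)$ control words, we interleave a *main* array and a *side* array, both indexed from $1$. For each $k\ge0$:

- side word $y\in[2^k,2^{k+1})$ has address $4^k+y$;
- main word $x\in[4^k,4^{k+1})$ has address $x+2^{k+1}$.

These address ranges are disjoint, and addresses are computed in constant time. The first $X$ main words and the first $Y$ side words lie in a prefix of $X+O(\sqrt X+Y^2+1)$ words.

Between epochs, the only tape is a prefix of the main array. During stages 2–4 we use Lemma 8 with $\Lambda=2$, $Z=O(\bar n)$ and $P=\Theta(\bar n^{2/3})$. The pool lies in the main array. The directory has $O(\bar n^{1/3})$ words and lies in the side array, with both page tables allocated at full size. The total overhead is $O(\bar n^{2/3})$ words.

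*Stage 1.* A contiguous tape is already a valid pool, with page $j$ in frame $j$ and no free frames. We write the identity page table and owner table for all $O(\bar n^{1/3})$ possible pages, and then switch to paged access in constant time.

*Stage 5.* Only one tape remains. Stop shrinking the pool, abandoning any copy in progress. The pool has some number $T$ of frames, of which $O(1)$ hold no page. Assign these frames to the unused page numbers below $T$, and let every page $j\ge T$ use frame $j$. Every page number now has a frame, so the tape can grow and shrink without further allocation.

For $j=T-1,\dots,0$, exchange frame $j$ with the frame of page $j$, one word at a time, and then update the tables. An access to either of the two pages compares its offset with the progress of the exchange.

While $j$ is being handled, pages above $j$ are in place, and all other pages lie in frames $0,\dots,j$. So the main array is used only up to the larger of the tape length and $(j+1)P$. We exchange at least as many words per update as the tape can lose. Then $(j+1)P$ never exceeds the tape length by more than $O(P)$. At the end, the tape is contiguous again.

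This proves Theorem 2, and hence Theorem 1. ∎

### 6.2 Proof of Corollary 3

Use the same construction with $t=1$ and $c=2$, and with three changes.

- Let $n_0$ be the largest power of two not exceeding $2^{\lg^3w}$.
- Let $\mathcal F$ be the FID of [Dom26b]. For constant $k$ it is deterministic, takes $O(1+\log_wm)$ worst-case time on $m$ keys, and occupies a prefix of $\lg\binom um+O(w+m\log^{(k)}w)$ bits.
- Store the first $w^2$ words of the main array contiguously, and begin the interleaving after them.

We give $\mathcal F$ a tape as long as its space bound, with $\lg\binom um$ replaced by $\sum_{i=1}^m(\lceil\lg u\rceil-\lfloor\lg i\rfloor)$. This sum lies between $\lg\binom um$ and $\lg\binom um+O(m)$. It is maintained in constant time, and the tape length changes by $O(1)$ words per update.

For $n\ge n_0$, the analysis of Section 6.1 applies and gives redundancy $O(\mathcal R+w^3)=O(\mathcal R)$. If $n\ge2^{\lg^3w}$, then $w\le2^{\sqrt{\log_wn}}$, so $\mathcal R=O(n/2^{\sqrt{\log_wn}})$.

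Now consider arbitrary $n$. Epochs run only when $n=\Omega(n_0)$. In that range, $\mathcal R$ and the memory-management overhead are $O(n)$ bits. Each of the two structures takes at most $\lg\binom u{n_i}+O(n\log^{(k)}w)$ bits, and
$$\lg\binom u{n_1}+\lg\binom u{n_2}\le\lg\binom{2u}n\le n\lg\frac{2eu}n\le\lg\binom un+O(n).$$

Outside epochs there is a single instance of $\mathcal F$. The interleaving costs nothing unless its tape exceeds $w^2$ words. In that case $n=\Omega(w^2)$, and the cost of $O(\sqrt n)$ words is $O(n)$ bits. So the redundancy is always $O(w+n\log^{(k)}w)$. ∎
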